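# Bounded RNA Folding

Claude

*Autonomous unpublished manuscript*

## A Tight Lower Bound and a Near-Linear Fixed-Parameter Algorithm

**Abstract.** The folding distance $\mathsf{fold}(X)$ of a sequence $X\in\{\mathtt A,\mathtt C,\mathtt G,\mathtt U\}^n$ is the minimum number of bases left unpaired by a non-crossing matching of complementary bases. Its closest relatives, the string, Dyck, and tree edit distances, can all be computed in $O(n+\mathrm{poly}(k))$ time when the distance is at most $k$. For the folding distance, the best known bound with polynomial dependence on $k$ is $n^{\omega+o(1)}\mathrm{poly}(k)$, where $\omega$ is the matrix multiplication exponent.

We show that the exponent $\omega$ is optimal under the Clique Hypothesis: an $n^{\gamma}\mathrm{poly}(k)$-time algorithm would detect $3t$-cliques in $V$-vertex graphs in $V^{\gamma t+O(1)}$ time. Already for polylogarithmic $k$, a truly subquadratic algorithm would beat exhaustive search for Formula-SAT by an exponential factor. We complement these results with a deterministic $n\cdot(k\log n)^{O(k)}$-time algorithm, which is near-linear for every constant $k$.

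The main gadget also applies to weighted Dyck edit distance. There, we improve the running time from $O(n+k^{12})$ to $O(n+k^6)$ and prove a matching conditional lower bound for combinatorial algorithms.

## 1 Introduction

Predicting the secondary structure of an RNA molecule is one of the oldest problems in computational biology. In its basic form [NJ80], we are given a string $X$ over $\{\mathtt A,\mathtt C,\mathtt G,\mathtt U\}$ and seek a largest non-crossing set of $\mathtt A$–$\mathtt U$ and $\mathtt C$–$\mathtt G$ pairs. The number of bases that remain unpaired is the *folding distance* $\mathsf{fold}(X)$. Group theorists know the same quantity as the cancellation norm of a free group [BGKM16].

Dynamic programming computes $\mathsf{fold}(X)$ in $O(n^3)$ time [NJ80]. Bringmann, Grandoni, Saha, and Vassilevska Williams [BGSV19] gave the first truly subcubic algorithm, later improved to $\tilde O(n^{(3+\omega)/2})$ [CDXZ22]. Abboud, Backurs, and Vassilevska Williams [ABV15] reduced clique detection to the problem. This gives conditional lower bounds of $n^{\omega-o(1)}$ in general and $n^{3-o(1)}$ for combinatorial algorithms. Chang [Cha16] brought their alphabet down to four letters, and such bounds persist for highly compressible inputs [ABBK17].

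**Bounded Distances.** For related problems, hardness of this kind disappears when the distance is at most a small threshold $k$. String edit distance takes $O(n+k^2)$ time [LV88]. Tree edit distance takes $O(n+\mathrm{poly}(k))$ time, even with weights [DGHKS23, KS25].

The nearest relative is the Dyck edit distance, where "()" is a valid pair but ")(" is not. The lower bounds of [ABV15, Cha16] apply to it as well. Nevertheless, Backurs and Onak [BO16] computed it in $O(n+k^{16})$ time, Fried et al. [FGKKPS24] in $O(n+k^{4.55})$ time, and di Gravina [dG26] in $O(n)+\tilde O(k^3)$ time. RNA folding is missing from this list.

**Problem 1.1 (Bounded RNA Folding).** Given $X\in\{\mathtt A,\mathtt C,\mathtt G,\mathtt U\}^n$ and an integer $k\ge1$, compute $\mathsf{fold}(X)$ or report that $\mathsf{fold}(X)>k$.

The strings with $\mathsf{fold}(X)\le k$ are generated by a context-free grammar of size $O(k^2)$, so Valiant's parser [Val75] solves Problem 1.1 in $n^{\omega+o(1)}\mathrm{poly}(k)$ time. We are not aware of any algorithm with a better dependence on $n$. Das, Kociumaka, and Saha [DKS22] note that even an approximate small-distance algorithm, such as their $\tilde O(nk)$-time one for the Dyck edit distance, is lacking. This leaves the following question.

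> *Can the folding distance be computed in $\tilde O(n+\mathrm{poly}(k))$ time, or at least in $n\cdot\mathrm{poly}(k)$ time?*

### Our Results: Lower Bounds

We give a conditional negative answer. The APSP Hypothesis was recently refuted [AV26], and a refutation of the Exponential Time Hypothesis has been announced [Ope26]. We use neither, and we state our results as reductions with explicit exponents.

**Theorem 1.2.** *Suppose that Problem 1.1 can be solved in $O(n^\gamma k^c)$ time for constants $\gamma\ge1$ and $c\ge0$. Then, for every fixed $t\ge1$, one can detect a $3t$-clique in a $V$-vertex graph in $O(V^{\gamma t+5\gamma+3c})$ time. The reduction is deterministic and combinatorial.*

The fastest known algorithm for $3t$-cliques takes $V^{\omega t+o(1)}$ time [NP85]. The *Clique Hypothesis* asserts that the exponent $\omega t$ cannot be improved. Its combinatorial version asserts the same about the exponent $3t$ for combinatorial algorithms.

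Taking $t$ large, we see that these hypotheses exclude $n^{\omega-\delta}\mathrm{poly}(k)$ time and combinatorial $n^{3-\delta}\mathrm{poly}(k)$ time, respectively, for every $\delta>0$. Thus, Valiant's parser and the cubic dynamic program have optimal exponents of $n$. Much less is needed to answer the question above: an $n\cdot\mathrm{poly}(k)$-time algorithm would detect $3t$-cliques in $V^{t+O(1)}$ time, whereas even $\omega=2$ only gives $V^{2t+o(1)}$.

Our second reduction produces instances with $k=\mathrm{polylog}\,n$.

**Theorem 1.3.** *Suppose that Problem 1.1 can be solved in $n^\gamma\cdot2^{k^{o(1)}}$ time for a constant $\gamma\ge1$. Then, for every $\delta>0$, the satisfiability of polynomial-size Boolean formulas with $\nu$ variables can be decided in $O(2^{(\gamma/2+\delta)\nu})$ time.*

Both theorems also restrict approximation schemes. We state the first consequence.

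**Corollary 1.4.** *Under the Clique Hypothesis, for every $\delta>0$, no algorithm computes a $(1+\epsilon)$-approximation of $\mathsf{fold}(X)$ in $n^{\omega-\delta}\mathrm{poly}(1/\epsilon)$ time. Under the combinatorial version, no combinatorial algorithm does so in $n^{3-\delta}\mathrm{poly}(1/\epsilon)$ time.*

*Proof.* For $\epsilon=1/(k+1)$, rounding the estimate down solves Problem 1.1. ∎

Hence, the $\tilde O(n^\omega\,\mathrm{poly}(1/\epsilon))$-time scheme of Saha [Sah15] has the optimal exponent for RNA folding. In contrast, the Dyck edit distance admits a combinatorial $\tilde O(n^2/\epsilon)$-time scheme [DKS22].

### Our Results: Algorithms

Theorem 1.3 indicates that a subquadratic algorithm must pay exponentially in a power of $k$. At such a price, near-linear time is possible.

**Theorem 1.5.** *Problem 1.1 can be solved deterministically in $n\cdot(k\log n)^{O(k)}\le n^{1+o(1)}\cdot 2^{O(k\log k)}$ time.*

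This is $\tilde O(n)$ for constant $k$ and $n^{1+o(1)}$ for $k=o(\log n/\log\log n)$.

Our last result concerns the weighted Dyck edit distance (defined in Appendix A), for which the best known running time is $O(n+k^{12})$ [DGHKS23].

**Theorem 1.6.** *For skewmetric weights, the weighted Dyck edit distance with threshold $k$ can be computed combinatorially in $O(n+k^6)$ time. Conversely, an $O(n+k^\gamma)$-time algorithm would compute the minimum weight of a triangle in an $N$-vertex graph with polynomially bounded integer weights in $O(N^2+N^{\gamma/2})$ time.*

Among combinatorial algorithms, the exponent $6$ is thus optimal unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm [VW18]. For unit weights, the corresponding exponent is $3$ [dG26].

### Open Problems

We do not determine the power of $k$ needed in the exponent of a near-linear algorithm. Our lower bounds also do not rule out the fast *constant-factor* approximation sought in [DKS22]. Finally, Theorem 1.6 does not determine the best exponent for non-combinatorial algorithms.

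## 2 Preliminaries

We use alphabets $\Sigma=\Gamma\cup\overline\Gamma$, where $\Gamma$ consists of *positive* letters and $\overline\Gamma=\{\overline x:x\in\Gamma\}$ of *negative* letters, with $\overline{\overline x}=x$. For RNA, $\Gamma=\{\mathtt A,\mathtt C\}$, $\overline{\mathtt A}=\mathtt U$, and $\overline{\mathtt C}=\mathtt G$. Positions start at $0$, we write $X[i..j)=X[i]\cdots X[j-1]$, and $\varepsilon$ is the empty string. The string $\overline X$ is obtained by reversing $X$ and complementing each letter.

**Definition 2.1 (Folding).** A *non-crossing matching* on $X$ is a set of disjoint pairs of positions $(i,j)$, with $i<j$, such that no two pairs $(i,j),(i',j')$ satisfy $i<i'<j<j'$. It is a *folding* if $X[j]=\overline{X[i]}$ holds for each pair. The *cost* of a folding is the number of unpaired positions, and $\mathsf{fold}(X)$ is the minimum cost.

We write $X\equiv Y$ if $X$ can be turned into $Y$ by inserting and deleting fragments $x\overline x$ with $x\in\Sigma$. In particular, $X\overline X\equiv\overline XX\equiv\varepsilon$. A string without such fragments is *reduced*. A stack computes an equivalent reduced string in linear time.

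**Fact 2.2 (Folklore; see [BGKM16]).**

1. *If $X\equiv Y$, then $\mathsf{fold}(X)=\mathsf{fold}(Y)$.*
2. *$\mathsf{fold}(\overline X)=\mathsf{fold}(X)$ and $\mathsf{fold}(XY)\le\mathsf{fold}(X)+\mathsf{fold}(Y)$.*
3. *Every nonempty reduced string $X$ satisfies $\mathsf{fold}(X)\ge1$.*

*Proof.* Clearly, $\mathsf{fold}(Ax\overline xB)\le\mathsf{fold}(AB)$. Conversely, take a folding of $Ax\overline xB$ and remove the two displayed letters. If both had partners in $AB$, these partners are complementary, and we pair them. No other pair separates a displayed letter from its partner, or the displayed letters from each other, so no crossing arises. In every case, the cost does not increase.

The second item is immediate. The third holds because a nonempty folding of cost $0$ pairs two adjacent positions. ∎

An integer $p\ge1$ is a *period* of $Q$ if $Q[i]=Q[i+p]$ whenever both positions exist.

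**Fact 2.3 (Fine and Wilf [FW65]).** *If $p$ and $q$ are periods of $Q$ and $p+q\le|Q|$, then $\gcd(p,q)$ is a period of $Q$.*

## 3 $n\cdot(k\log n)^{O(k)}$-Time Algorithm

In this section, we prove Theorem 1.5 by showing that few fragments of a reduced string have small folding distance. The guiding principle comes from bounded edit distance [CKW23, BGK25]: two different cheap solutions align the string with a shifted copy of itself, which forces periodicity.

A *stem* of a folding is a maximal set of its pairs of the form $\{(i+d,j-d):0\le d<\lambda\}$. Its *length* is $\lambda$, and its *left arm* is $X[i..i+\lambda)$.

**Lemma 3.1.** *Let $k,\lambda\ge1$. If a reduced string $X$ has a folding of cost at most $k$ whose stems all have length at most $\lambda$, then $|X|\le5k\lambda$.*

*Proof.* Form a forest whose nodes are the stems and the unpaired positions, where the parent of a node is the innermost stem enclosing it. Since $X$ is reduced, every stem has a child, so the forest has at most $k$ leaves. Hence, fewer than $k$ stems have two or more children. If a stem has exactly one child, then, by maximality, this child is an unpaired position. Thus, there are at most $2k$ stems, and $|X|\le k+4k\lambda$. ∎

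The next lemma is a quantitative form of the known fact that the cancellation norm grows linearly on powers [BGKM16].

**Lemma 3.2.** *Let $k\ge1$ and let $P\ne\varepsilon$ be such that $PP$ is reduced. If $\mathsf{fold}(P^r)\le k$, then $r\le5k$.*

*Proof.* Extend $P^r$ to a two-sided infinite string $Q$ with period $|P|$, which is reduced. Suppose that a folding of $P^r$ has a stem of length at least $|P|$ containing a pair $(i,j)$. Then $Q[i+j-y]=\overline{Q[y]}$ holds for $|P|$ consecutive integers $y$, and hence for all integers $y$.

For $y=\lfloor(i+j)/2\rfloor$, this gives $Q[y]=\overline{Q[y]}$ or $Q[y+1]=\overline{Q[y]}$, and both are impossible. Therefore, Lemma 3.1 yields $r|P|\le5k|P|$. ∎

Fix $n\ge4$. Let $b_k$ be the maximum, over reduced strings $X$ with $|X|\le n$, of the number of indices $j$ satisfying $\mathsf{fold}(X[0..j))\le k$.

**Lemma 3.3.** *We have $b_0=1$ and $b_k=O(k^3\log n)\cdot b_{k-1}$ for $k\ge1$. Hence, $b_k\le(k\log n)^{O(k)}$.*

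*Proof.* Fact 2.2 gives $b_0=1$. Let $k\ge1$ and consider an index $j$ with $\mathsf{fold}(X[0..j))\le k$. Ignoring $10k+1$ indices, we may assume that $10k\lambda<j\le20k\lambda$ for a power of two $\lambda\ge1$.

By Lemma 3.1, an optimal folding of $X[0..j)$ has a stem longer than $2\lambda$. Its left arm contains $X[x-\lambda..x)$ for some multiple $x$ of $\lambda$. Let $y$ be the partner of $x-1$. The folding splits into a folding of $X[x..y)$ and a folding of $X[0..x)X[y..j)$. The former costs at least $1$, since $X[x..y)$ is nonempty and reduced. Thus,

$$X[y..y+\lambda)=\overline{X[x-\lambda..x)}\quad\text{and}\quad\mathsf{fold}(X[x..y))\le k,\tag{1}$$

$$\mathsf{fold}\big(X[0..x)\,X[y..j)\big)\le k-1.\tag{2}$$

There are $O(\log n)$ choices for $\lambda$, and then at most $20k$ choices for $x$.

**Choices for $y$.** Fix $\lambda$ and $x$, and put $Q=\overline{X[x-\lambda..x)}$. Split the real interval $[0,20k\lambda)$ into $40k$ half-open intervals of length $\lambda/2$. Suppose that one of them contains indices $y_1<\dots<y_s$ satisfying (1), where $s\ge2$ and $y_1>x$.

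Each difference $y_{a+1}-y_a$ is a period of $Q$ smaller than $\lambda/2$. By Fact 2.3, it is a multiple of the shortest period $p$ of $Q$. Hence, $X[y_1..y_s)=P^r$ for $P=Q[0..p)$ and some $r\ge s-1$. The string $PP$ is a prefix of $Q$, so it is reduced. Moreover,

$$P^r\equiv\overline{X[x..y_1)}\cdot X[x..y_s),$$

so $\mathsf{fold}(P^r)\le2k$. Lemma 3.2 gives $s\le10k+1$. In total, there are $O(k^2)$ choices for $y$.

**Choices for $j$.** Fix $y$ as well, and let $c$ be maximal such that $X[y..y+c)=\overline{X[x-c..x)}$.

- If $j\le y+c$, the string in (2) is equivalent to the prefix $X[0..x+y-j)$ of $X$.
- Otherwise, it is equivalent to $X[0..x-c)X[y+c..j)$, which is a prefix of the reduced string $X[0..x-c)X[y+c..|X|)$.

Within each case, distinct indices $j$ give distinct prefixes. By (2), there are at most $2b_{k-1}$ choices for $j$. ∎

*Proof of Theorem 1.5.* By Fact 2.2, we may assume that $X$ is reduced. An *item* is a triple $(i,j,d)$ such that $d\le k$ and $X[i..j)$ has a folding of cost exactly $d$. The items are precisely the triples generated by these rules:

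- all triples $(i,i,0)$ and $(i,i+1,1)$ are items;
- an item $(i,j,d)$ with $X[j]=\overline{X[i-1]}$ yields $(i-1,j+1,d)$;
- items $(i,h,d)$ and $(h,j,d')$ with $d+d'\le k$ yield $(i,j,d+d')$.

We generate the items using a queue and store them in balanced search trees by left endpoint and by right endpoint. Each new item is processed once: we try to extend it, and we combine it with all stored items adjacent to it.

Apply Lemma 3.3 to the suffixes of $X$ and of $\overline X$. It shows that each index is the left endpoint of at most $(k+1)b_k$ items, and likewise for right endpoints. Hence, the running time is $O(nk^2b_k^2\log(nk))=n\cdot(k\log n)^{O(k)}$. We return the smallest $d$ for which $(0,|X|,d)$ is an item, if there is one.

For the second form of the bound, note that $(\log n)^k\le k^{2k}$ if $k\ge\sqrt{\log n}$, and $(\log n)^k\le n^{o(1)}$ otherwise. ∎

## 4 Lower Bounds: Technical Overview

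A hard instance must offer the folding about $n$ alternatives. As the total cost is only $k\ll n$, almost all unused alternatives have to be free.

Our starting point is the lower bound of Boneh, Gorbachev, and Kociumaka [BGK25] for weighted edit distance, which builds on [CKW23]. They hide a batch of hard instances in two strings that become *equal* after four special symbols are removed. The whole batch could thus be aligned with itself at no cost. The special symbols must be matched, however, and this exposes one member of the batch.

For foldings, the counterpart of two equal strings is $G\overline G$. Given alternatives $G_1,\dots,G_m$ and a fresh letter $\diamond$, consider

$$G_1\diamond\overline{G_1}\;\;G_2\diamond\overline{G_2}\;\cdots\;G_m\diamond\overline{G_m}\;\;R\;\overline\diamond .$$

We have no weights, so we force $\overline\diamond$ to be paired by choosing the threshold so that *every* negative letter must be paired. Pairing $\overline\diamond$ with the $a$-th copy of $\diamond$ exposes $G_a$ to the rest of the string. Its mirror image $\overline{G_a}$ is trapped together with $R$, a string designed to absorb it. Every other alternative cancels against its mirror image at cost $1$.

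A single gadget still costs about $m$, so the main step is to nest the gadgets. We take $G_a=U_aWV_a$, where $W$ is the previous gadget and $U_a,V_a$ are short. Each level multiplies the number of alternatives by $m$ and the length by $O(m)$, but it only *adds* $O(m)$ to the cost. Nesting uses both $x\overline x\equiv\varepsilon$ and $\overline xx\equiv\varepsilon$, so it is unavailable for the Dyck language.

With $t$ levels, a gadget selects $t$ digits, such as $t$ vertices of a graph. We chain such gadgets so that they all select the same digits and each reveals one requested bit. Three chains then check each other's bits along the three sides of a triangle.

Simulating a disjunction in a calculus that lacks one is reminiscent of Safiullin's construction for Lambek grammars; see [Kuz17]. Using branching programs as a source of fine-grained hardness follows [AHVW16].

## 5 Small Folding Distance Lower Bound

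We derive Theorems 1.2 and 1.3 from a single reduction.

A *branching program* is a sequence of $L\ge1$ steps $(p_j,\Delta_j)$. Here, $p_j$ is an input position, and $\Delta_j$ is a nonempty set of transitions $(q,b,q')$, with states $q,q'$ and a bit $b$. The program *accepts* a bit string $x$ if there are states $q_0,\dots,q_L$ such that $(q_{j-1},x[p_j],q_j)\in\Delta_j$ for all $j$. Its *size* is $\sum_j|\Delta_j|$.

**Problem 5.1 (Succinct Triangle).** Given branching programs $B_0,B_1,B_2$ on $2N$ input bits, decide whether there are $\alpha_0,\alpha_1,\alpha_2\in\{0,1\}^N$ such that $B_h$ accepts $\alpha_h\alpha_{h+1}$ for every $h\in\mathbb Z_3$.

**Theorem 5.2.** *Given integers $t,\ell\ge1$ and an instance of Problem 5.1 with $N=t\ell$ and total size $s$, one can construct a string $S$ over $\{\mathtt A,\mathtt C,\mathtt G,\mathtt U\}$ and a positive integer $k=O(st2^\ell)$ such that $\mathsf{fold}(S)\le k$ if and only if the answer is YES. Both $|S|$ and the construction time are $O(s^2t\,2^\ell\,5^t\,2^N)$.*

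We work over a large alphabet first and reduce it in Section 5.3.

### 5.1 Selection Gadgets

The *surplus* $\sigma(X)$ is the number of positive letters of $X$ minus the number of negative ones. A folding that leaves $u$ negative letters unpaired costs $\sigma(X)+2u$. We call $X$ *tight* if some folding pairs all its negative letters or, equivalently, if $\mathsf{fold}(X)\le\sigma(X)$. (In group theory, such words are called quasi-positive; see [BG18].) By Fact 2.2, tightness is invariant under $\equiv$.

Write $X\preceq Y$ if, for all strings $A$ and $B$, tightness of $AXB$ implies tightness of $AYB$. This relation is transitive, and $X\equiv Y$ implies $X\preceq Y$.

**Observation 5.3.** *If $Y$ is obtained from $X$ by inserting positive letters and deleting negative letters, then $X\preceq Y$.*

*Proof.* Leave the inserted letters and the partners of the deleted letters unpaired. All of them are positive. ∎

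We reserve some letters, together with their complements, as *selectors*. A string without selectors is *plain*.

**Definition 5.4.** A string $W$ *represents* a set $\mathcal L$ of plain strings if, for all strings $A,B$ that contain no selector occurring in $W$ or $\overline W$,

$$AWB\text{ is tight}\iff AXB\text{ is tight for some }X\in\mathcal L.$$

The empty string represents $\{\varepsilon\}$. Suppose that $W_1$ and $W_2$ represent $\mathcal L_1$ and $\mathcal L_2$ and share no selector, even up to complementation. Applying the definition twice shows that $W_1W_2$ represents $\mathcal L_1\mathcal L_2$.

**Lemma 5.5 (Selection).** *Let $W$ represent $\mathcal L$, and let $(U_a,V_a)_{a=1}^m$ be $m\ge1$ pairs of plain strings with $|U_aV_a|\le4$. Using one fresh selector and its complement, one can construct a string $W'$ that represents $\bigcup_aU_a\mathcal LV_a$ and satisfies*

$$|W'|\le(2m+1)(|W|+7)\qquad\text{and}\qquad m-1\le\sigma(W')-\sigma(W)\le5m.$$

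*Proof.* Let $U$ and $V$ be obtained from $U_1\cdots U_m$ and $V_1\cdots V_m$ by erasing all negative letters. Put $G_a=U_aWV_a$. For a fresh positive selector $\diamond$, define

$$W'=\Big(\prod_{a=1}^mG_a\diamond\overline{G_a}\Big)\cdot UWV\cdot\overline\diamond .$$

Then $|W'|\le(2m+1)|W|+13m+1$ and $\sigma(W')=\sigma(W)+m-1+|UV|$, which gives both bounds.

Let $A$ and $B$ avoid the selectors of $W'$ and $\overline{W'}$. We show that $AW'B$ is tight if and only if $AG_aB$ is tight for some $a$. The lemma then follows from Definition 5.4 for $W$, applied to the strings $AU_a$ and $V_aB$.

Suppose that a folding of $AW'B$ pairs all negative letters. The unique $\overline\diamond$ is paired with the $a$-th copy of $\diamond$ for some $a$, and all other copies are unpaired. Remove this pair, everything it encloses, and the earlier copies of $\diamond$. What remains is a folding of

$$A\cdot G_1\overline{G_1}\cdots G_{a-1}\overline{G_{a-1}}\cdot G_a\cdot B\;\equiv\;AG_aB$$

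that pairs all negative letters. Hence, $AG_aB$ is tight.

For the converse, observe that

$$G_a\;\equiv\;\Big(\prod_{b<a}G_b\overline{G_b}\Big)\,G_a\diamond\overline{G_a}\,\Big(\prod_{b>a}G_b\overline{G_b}\Big)\,U_aWV_a\;\overline\diamond\;\preceq\;W'.$$

The second step uses Observation 5.3: we insert the missing copies of $\diamond$, and we turn the last $U_a$ into $U$ and the last $V_a$ into $V$. Thus, tightness of $AG_aB$ implies tightness of $AW'B$. ∎

### 5.2 Reading One Assignment Many Times

**Definition 5.6.** An *instruction list* is a sequence $I=(p_j,O_j)_{j=1}^L$ with $L\ge1$. Here, $p_j\in[0..N)$, and $O_j$ is a nonempty set of pairs $(b,Z)$, where $b$ is a bit and $Z$ is a plain string of length at most $3$. We write $|I|=\sum_j|O_j|$. An *output* of $I$ on $\alpha\in\{0,1\}^N$ is any string $Z_1\cdots Z_L$ such that $(\alpha[p_j],Z_j)\in O_j$ for all $j$.

We pass values around using *wires*. A wire $e$ has its own positive letter $\langle e,v\rangle$ for each value $v$. If a tight string contains exactly one positive and one negative letter of a wire, then these two letters carry the same value.

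**Lemma 5.7.** *Let $N=t\ell$. For every instruction list $I$, one can construct a string $W$ of length $O(|I|\,5^t2^N)$ and positive surplus $O(|I|\,t2^\ell)$, using $O(|I|\,t2^\ell)$ new letters, with the following property. For all strings $A,B$ without the new letters, $AWB$ is tight if and only if $AYB$ is tight for some output $Y$ of $I$ on some $\alpha\in\{0,1\}^N$.*

*Proof.* View $\alpha$ as $t$ *digits* of $\ell$ bits each. The new letters are selectors and the letters of two families of wires, together with their complements. The wire $\mathsf{dig}_{j,i}$ carries the $i$-th digit from instruction $j$ to instruction $j+1$. The wires $\mathsf{bit}_{j,i}$ carry $\alpha[p_j]$ towards the center of the $j$-th gadget.

**Construction.** Fix $j$, and let $p_j$ be the $e$-th position within digit number $i^*$. Obtain $W_{j,0}$ by applying Lemma 5.5 to $\varepsilon$ with the pairs

$$\big(\,\overline{\langle\mathsf{bit}_{j,0},b\rangle}\cdot Z,\ \ \varepsilon\,\big)\qquad\text{for }(b,Z)\in O_j.$$

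For $i=1,\dots,t$, obtain $W_{j,i}$ by applying Lemma 5.5 to $W_{j,i-1}$ with the pairs

$$\big(\,\overline{\langle\mathsf{bit}_{j,i},b\rangle}\cdot\overline{\langle\mathsf{dig}_{j-1,i},a\rangle}\cdot\langle\mathsf{bit}_{j,i-1},b'\rangle,\ \ \langle\mathsf{dig}_{j,i},a\rangle\,\big)\qquad\text{for }a\in\{0,1\}^\ell,\ b\in\{0,1\},$$

where $b'=a[e]$ if $i=i^*$, and $b'=b$ otherwise. The letters of the wires $\mathsf{bit}_{j,t}$, $\mathsf{dig}_{0,i}$, and $\mathsf{dig}_{L,i}$ are omitted. Every application uses its own selector. Finally, set $W=W_{1,t}\cdots W_{L,t}$.

**Correctness.** The string $W$ represents the set of all strings $X$ obtained by choosing one pair for every instruction $j$ and every level $i\in[0..t]$. Each such $X$ contains exactly one positive and one negative letter of each new wire that was not omitted. Call $X$ *consistent* if these two letters agree on every such wire. If $AXB$ is tight, then $X$ is consistent.

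Consider a consistent $X$. Due to the wires $\mathsf{dig}$, the digit $a_i$ chosen at level $i$ is the same for all instructions. Let $\alpha=a_1\cdots a_t$. Due to the wires $\mathsf{bit}_{j,i}$ with $i<i^*$, the pair $(b,Z_j)$ chosen at level $0$ satisfies $b=\alpha[p_j]$.

The two letters of each wire $\mathsf{bit}_{j,i}$ are adjacent. After they cancel, the $j$-th part of $X$ becomes $\overline{D_{j-1}}\,Z_j\,D_j$, where

$$D_j=\langle\mathsf{dig}_{j,1},a_1\rangle\cdots\langle\mathsf{dig}_{j,t},a_t\rangle\quad\text{for }0<j<L,\qquad D_0=D_L=\varepsilon.$$

Hence, $X\equiv Z_1\cdots Z_L$, which is an output of $I$ on $\alpha$. Conversely, every output on $\alpha$ arises from a consistent $X$: choose the digits of $\alpha$, and choose $b=\alpha[p_j]$ at all levels of instruction $j$. This proves the claimed equivalence.

**Size.** We have $|W_{j,0}|\le21|O_j|$. Each level $i\ge1$ uses $m=2^{\ell+1}$ pairs, and $9\le2m+1\le5\cdot2^\ell$. Therefore,

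$$|W_{j,i}|+8\le5\cdot2^\ell\,(|W_{j,i-1}|+8),$$

so $|W_{j,t}|=O(|O_j|\,5^t2^N)$. Moreover, $0<\sigma(W_{j,t})\le5|O_j|+10t2^\ell$, and each instruction introduces $O(t2^\ell)$ letters. Summing over $j$ completes the proof. ∎

### 5.3 Reduction to Four Letters

We use the standard embedding of a free group into the free group of rank two. For $\Gamma=\{x_1,\dots,x_r\}$, let $\varphi$ replace each letter by a *block*:

$$\varphi(x_i)=\mathtt A^i\mathtt C\mathtt U^i,\qquad\varphi(\overline{x_i})=\mathtt A^i\mathtt G\mathtt U^i=\overline{\varphi(x_i)}.$$

**Lemma 5.8.** *We have $\sigma(\varphi(X))=\sigma(X)$, and $\varphi(X)$ is tight if and only if $X$ is tight.*

*Proof.* The first claim is clear. Suppose that a folding of $X$ pairs all negative letters. Pair the blocks of paired letters entirely. Within each remaining block $\mathtt A^i\mathtt C\mathtt U^i$, pair $\mathtt A^i$ with $\mathtt U^i$. This shows that $\varphi(X)$ is tight.

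Conversely, suppose that a folding of $\varphi(X)$ pairs every $\mathtt U$ and every $\mathtt G$. The letters $\mathtt A$ and $\mathtt U$ are equally frequent, so every $\mathtt A$ is paired too. Hence, each $\mathtt C$–$\mathtt G$ pair encloses equally many copies of $\mathtt A$ and $\mathtt U$.

The prefix ending at the center of a block $\varphi(x_i)$ or $\varphi(\overline{x_i})$ contains exactly $i$ more copies of $\mathtt A$ than of $\mathtt U$. Thus, every $\mathtt C$–$\mathtt G$ pair joins two blocks with the same index $i$. These pairs form a folding of $X$ that pairs all negative letters. ∎

### 5.4 Proofs of Theorems 5.2, 1.2, and 1.3

*Proof of Theorem 5.2.* Let $L_h$ be the number of steps of $B_h$, and let $\Delta_{h,j}$ be the transition set of its $j$-th step. The wire $\mathsf{st}_{h,j}$ carries the state after that step. If the step reads a bit of $\alpha_{h+1}$, then the wire $\mathsf{msg}_{h,j}$ carries this bit. The letters of $\mathsf{st}_{h,0}$ and $\mathsf{st}_{h,L_h}$ are omitted.

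For each $h\in\mathbb Z_3$, we define an instruction list $I_h$ in two parts. The first part considers the steps $j$ of $B_{h-1}$ that read a bit of $\alpha_h$, in *decreasing* order. A step reading $\alpha_h[p]$ contributes the instruction

$$\Big(p,\ \big\{\big(b,\ \overline{\langle\mathsf{msg}_{h-1,j},b\rangle}\big):b\in\{0,1\}\big\}\Big).$$

The second part considers all steps $j$ of $B_h$, in increasing order. A step reading $\alpha_h[p]$ contributes

$$\Big(p,\ \big\{\big(b,\ \overline{\langle\mathsf{st}_{h,j-1},q\rangle}\,\langle\mathsf{st}_{h,j},q'\rangle\big):(q,b,q')\in\Delta_{h,j}\big\}\Big),$$

and a step reading a bit of $\alpha_{h+1}$ contributes

$$\Big(0,\ \big\{\big(b',\ \overline{\langle\mathsf{st}_{h,j-1},q\rangle}\,\langle\mathsf{msg}_{h,j},b\rangle\,\langle\mathsf{st}_{h,j},q'\rangle\big):(q,b,q')\in\Delta_{h,j},\ b'\in\{0,1\}\big\}\Big).$$

We claim that $(\alpha_0,\alpha_1,\alpha_2)$ is a solution if and only if $Y_0Y_1Y_2$ is tight for some outputs $Y_h$ of $I_h$ on $\alpha_h$.

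Suppose that $Y_0Y_1Y_2$ is tight. Every wire that was not omitted contributes exactly one positive and one negative letter, so their values agree. Hence, consecutive transitions chosen for $B_h$ share their states, and each transition uses the correct bit of $\alpha_h\alpha_{h+1}$. Thus, all three programs accept.

Conversely, choose the transitions of accepting runs. Let $M_h$ list the resulting positive letters of the wires $\mathsf{msg}_{h,j}$ in increasing order of $j$. The two letters of each wire $\mathsf{st}_{h,j}$ are adjacent and cancel, so $Y_h\equiv\overline{M_{h-1}}M_h$. Therefore,

$$Y_0Y_1Y_2\equiv\overline{M_2}M_0\,\overline{M_0}M_1\,\overline{M_1}M_2\equiv\varepsilon,$$

and this string is tight. This proves the claim.

Let $W_h$ be the string of Lemma 5.7 for $I_h$, with disjoint sets of new letters for the three lists. By the claim and three applications of the lemma, $W=W_0W_1W_2$ is tight if and only if the answer is YES. We output $S=\varphi(W)$ and $k=\sigma(W)$; correctness follows from Lemma 5.8.

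Since $\sum_h|I_h|\le4s$, we have $|W|=O(s\,5^t2^N)$ and $1\le k=O(st2^\ell)$. The alphabet of $W$ has size $O(st2^\ell)$, and $\varphi$ increases the length by a factor of this order. The construction only copies and complements strings, so it runs within the stated bound. ∎

*Proof of Theorem 1.2.* Encode the vertices by $\ell=\lceil\log_2V\rceil$ bits, so that each $\alpha_h$ lists $t$ vertices. A program of size $O(V^2)$ tests whether two listed vertices are adjacent. It reads their $2\ell$ bits, stores the bits read so far as its state, and has transitions only along encodings of edges.

Let $B_h$ run this test for every pair among the $2t$ vertices of $\alpha_h\alpha_{h+1}$, with the final states of each test merged into the initial state of the next. The solutions are exactly the ordered $3t$-cliques, and $s=O(V^2)$.

Theorem 5.2 gives $n=O(V^{t+5})$ and $k=O(V^3)$. The total time is $O(V^{\gamma(t+5)+3c})$. ∎

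*Proof of Theorem 1.3.* A polynomial-size formula can be converted in polynomial time into a branching program $B_0$ of polynomial size [Spi71, Bar89]. For a constant $\ell$, let $t=\lceil\nu/(2\ell)\rceil$ and distribute the variables between $\alpha_0$ and $\alpha_1$. Let $B_1$ and $B_2$ accept all inputs.

Since $\log_25<3$, Theorem 5.2 gives $n=O(2^{(1+3/\ell)\nu/2})$ and $k=\mathrm{poly}(\nu)$. The total time is $2^{\gamma(1+3/\ell)\nu/2+o(\nu)}$, and it suffices to choose $\ell>3\gamma/\delta$. ∎

## A Bounded Weighted Dyck Edit Distance

This appendix proves Theorem 1.6. Positive letters are now opening parentheses, and negative letters are closing ones.

A *skewmetric* is a function $w$ on $(\Sigma\cup\{\varepsilon\})^2$ that satisfies the triangle inequality, $w(x,x)=0$, $w(x,y)\ge1$ for $x\ne y$, and $w(x,y)=w(\overline y,\overline x)$. The value $\mathsf{dyck}^w(X)$ is the minimum total weight of edits that make $X$ well-parenthesized. Define

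$$d(x)=w(x,\varepsilon),\qquad c(x,y)=\min_{z\in\Gamma\cup\{\varepsilon\}}\big(w(x,z)+w(y,\overline z)\big).$$

These are the distances of one- and two-letter strings, and algorithms are given constant-time access to them. We have $c(x,y)\ge w(x,\overline y)$, with equality if $x$ is opening or $y$ is closing.

**Fact A.1 ([DGHKS23]).** *Let $w$ be a skewmetric.*

1. *$\mathsf{dyck}^w(X)$ is the minimum cost of a non-crossing matching on $X$, where a pair $(i,j)$ costs $c(X[i],X[j])$ and an unpaired position $i$ costs $d(X[i])$.*
2. *Deleting a fragment $x\overline x$ with $x\in\Gamma$ preserves $\mathsf{dyck}^w(X)$.*
3. *Given $X$ and $k$, one can compute in linear time a string $X'$ of length $O(k^4)$ such that $\mathsf{dyck}^w(X)$ and $\mathsf{dyck}^w(X')$ are equal or both exceed $k$.*

### A.1 $O(n+k^6)$-Time Algorithm

By Fact A.1, we may assume that $|X|=O(k^4)$ and that $X$ has no fragment $x\overline x$ with $x\in\Gamma$.

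A matching of cost at most $k$ leaves at most $2k$ positions outside zero-cost pairs. Whenever an opening letter is directly followed by a closing one, one of the two is such a position, since otherwise their pairs would cross. Thus, we may assume that $X$ consists of $O(k)$ maximal *runs* of opening or closing letters. Otherwise, the distance exceeds $k$.

The following counting argument adapts the trapezoids and clusters of [FGKKPS24]. Read $X$ as a walk in a tree $T$. An opening letter moves to a new child, and a closing letter moves to the parent, which is created if necessary. Call indices $i,j\in[0..|X|]$ *close* if the nodes reached after $i$ and $j$ letters are at distance at most $2k$.

If $\mathsf{dyck}^w(X[i..j))\le k$, then $X[i..j)$ becomes well-parenthesized after deleting at most $2k$ letters, so $i$ and $j$ are close. It therefore suffices to evaluate

$$D[i,j]=\min\Big\{c(X[i],X[j-1])+D[i+1,j-1],\ \min_{i<h<j}\big(D[i,h]+D[h,j]\big)\Big\}$$

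on close pairs, with $D[i,i]=0$, $D[i,i+1]=d(X[i])$, and the value $\infty$ for pairs that are not close.

The indices close to $h$ form one interval per run, so they can be listed and addressed in $O(k)$ additional time per index $h$. If $\mu_h$ is their number, the running time is $O(k|X|+\sum_h\mu_h^2)$. Each run contributes at most $4k+1$ of them, so $\mu_h=O(k^2)$.

Mark the $O(k)$ nodes of $T$ where a run starts or ends. Every unmarked node has degree two and is visited at most twice. Hence, $T$ consists of $O(k)$ paths between marked nodes, and the marked nodes are visited $O(k)$ times in total. It follows that only $O(k^2)$ indices $h$ lie within distance $2k$ of a marked node. Every other index satisfies $\mu_h\le2(4k+1)$. Therefore,

$$\sum_h\mu_h^2=O(k^2\cdot k^4+|X|\cdot k^2)=O(k^6).$$

### A.2 Lower Bound

By a standard transformation, we may assume a complete tripartite graph with parts indexed by $h\in\mathbb Z_3$ and integer edge weights in $[-M,M]$, where $1\le M\le N^{O(1)}$. Each part consists of the vertices $(a,i)\in[1..m]^2$, where $m=\lceil\sqrt N\rceil$. Put $L=m+1$ and $K=6M$.

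For each $h$ and $a$, let $X_{h,a}$ consist of $L$ fresh opening letters, called *vertex letters*. With four more opening letters $r,\diamond_0,\diamond_1,\diamond_2$, define

$$S=\prod_{h=0}^2\bigg(\Big(\prod_{a=1}^mX_{h,a}\diamond_h\overline{X_{h,a}}\Big)\cdot\overline r^{\,L}\cdot\overline{\diamond_h}\bigg).$$

**Gains.** Fix $h,a,a'$. For $u,v\in[0..L]$, put $F(u,v)=0$ if $uv=0$, and

$$F(u,v)=K(u+v+1)-e(u,v)\quad\text{otherwise.}$$

Here, $e(u,v)$ is the weight of the edge between $(a,L-u)$ in part $h$ and $(a',v)$ in part $h+1$, or $0$ if one of these vertices does not exist. The function $F$ is non-decreasing in both arguments.

For the $u$-th last letter $x$ of $X_{h,a}$ and the $v$-th letter $x'$ of $X_{h+1,a'}$, define the *gain*

$$g(x,x')=g(x',x)=F(u,v)-F(u-1,v-1).$$

Letters of the same part have gain $0$. All gains lie in $[0,2K(L+1)]$.

**Weights.** Let $\eta=1/(3L)$ and $\theta=\eta/(K(L+1))$. Set $\pi(x)=1$ for vertex letters, $\pi(r)=-2$, $\pi(\varepsilon)=0$, and $\pi(\overline y)=-\pi(y)$. On these symbols, start with the metric $w(y,z)=\max(1,|\pi(y)-\pi(z)|)$ for $y\ne z$. For all vertex letters $x,x'$, raise the following values, symmetrically in the two arguments:

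$$w(x,\varepsilon)=w(\overline x,\varepsilon)=1+\eta,\qquad w(x,\overline{x'})=2+2\eta-\theta g(x,x')\in[2,2+2\eta].$$

Only the raised values could violate the triangle inequality. The first kind is at most $2$, so it does not. For the second kind, a detour through $\varepsilon$ costs $2+2\eta$, and any other detour costs at least $3$.

Finally, attach each $\diamond_h$ and $\overline{\diamond_h}$ as a leaf at distance $1$ from $\varepsilon$. The resulting metric is invariant under complementation, so it is a skewmetric.

All values of $c$ can be tabulated in $O(N^2)$ time. Indeed, $c(\overline x,x')=2$ for vertex letters $x,x'$ (take $z=r$), and only $O(N)$ other entries require the minimization.

**Claim A.2.** *Let $G^*$ be the maximum total gain of a non-crossing matching on $X_{0,a_0}X_{1,a_1}X_{2,a_2}$, over all $a_0,a_1,a_2$. Then $\mathsf{dyck}^w(S)=6L+3m-2-\theta G^*$.*

*Proof.* A pair involving a diamond costs at least as much as deleting both letters, unless it is $(\diamond_h,\overline{\diamond_h})$. So we may assume that no other such pair is used. The remaining letters satisfy $d(y)\ge\pi(y)$ and $c(y,z)\ge\pi(y)+\pi(z)$, and their $\pi$-values sum to $6L$. If some $\overline{\diamond_h}$ is unpaired, the cost is therefore at least $6L+3(m+1)-4=6L+3m-1$.

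Otherwise, let $\overline{\diamond_h}$ be paired with the $a_h$-th copy of $\diamond_h$. The cost splits into three independent contributions.

- The unpaired diamonds cost $3(m-1)$.
- The other letters enclosed by each diamond pair have $\pi$-sum $L$, so they cost at least $L$. This is attained by pairing $\overline{X_{h,a_h}}$ with $\overline r^{\,L}$ and each later $X_{h,a}$ with its mirror image.
- By Fact A.1, the minimum cost of the remaining letters is $\mathsf{dyck}^w(X_{0,a_0}X_{1,a_1}X_{2,a_2})$. This equals $3L(1+\eta)=3L+1$ minus $\theta$ times the maximum gain.

Minimizing over $a_0,a_1,a_2$ gives the stated value, which is below $6L+3m-1$. ∎

**Claim A.3.** *$G^*=K(3L+3)-\tau$, where $\tau$ is the minimum weight of a triangle.*

*Proof.* Fix $a_0,a_1,a_2$, let $F_h$ be the function defined for $h,a_h,a_{h+1}$, and place the three strings on a circle. Pairs within one string gain nothing and can be dropped. As pairs do not cross, there are cut points $i_h\in[0..L]$ such that the first $i_h$ letters of string $h$ are paired only with string $h-1$, and its other letters only with string $h+1$.

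The pairs between the last $u$ letters of string $h$ and the first $v$ letters of string $h+1$ are nested. By monotonicity of $F_h$, their gains telescope to at most $F_h(u,v)$. The pairs $(u,v),(u-1,v-1),\dots$ attain this value. Hence, the maximum gain is

$$\max_{i_0,i_1,i_2}\ \sum_hF_h(L-i_h,\,i_{h+1}).$$

If all $i_h$ lie in $[1..m]$, the sum equals $K(3L+3)$ minus the weight of the triangle $\big((a_h,i_h)\big)_{h}$. Otherwise, one term vanishes, and the sum is at most $K(3L+2)+2M<K(3L+3)-3M$. Maximizing over $a_0,a_1,a_2$ proves the claim. ∎

By Claims A.2 and A.3, the value $\mathsf{dyck}^w(S)$ determines $\tau$ and is at most $k=6L+3m=O(\sqrt N)$. Since $|S|=O(N)$, an $O(n+k^\gamma)$-time algorithm computes $\tau$ in $O(N^2+N^{\gamma/2})$ total time. This completes the proof of Theorem 1.6. ∎
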